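\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\DeclareMathOperator{\Esp}{E}
\DeclareMathOperator{\p}{P}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof that Interim Deadlines Persuade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent runs a two-stage project and designs its progress reports so as to keep a principal's funding flowing. Senkov (2022) shows that, as the project becomes less attractive, she moves from silence to postponed news of completion, and then to immediate news combined with a deterministic interim deadline. I give a short proof of this result. By Wald's identity, expected funding is at least proportional to the expected number of completed stages. Given the probability of completing the first stage, success is most likely when the earliest completions are the ones funded. These two facts compare an arbitrary policy directly with a deterministic deadline. They also yield uniqueness of the deadline, and they survive discounting and profit-sharing.

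\medskip
\noindent{\footnotesize\textbf{Keywords:} dynamic information design, interim deadline, Wald's identity.\\
\textbf{JEL Classification Numbers:} D82, D83, G24.}
\end{abstract}

\section{Introduction}

An investor in a research venture usually learns how the work is going from the startup that spends his money. The startup would like the money to keep coming, and the investor would like to leave once the project has either succeeded or fallen too far behind. Which reports should the startup promise?

\citet{senkov} answers this question for a project with two stages and a final deadline. For the most attractive projects, the startup reports nothing. For somewhat less attractive ones, it reports completion, but not before a preannounced date. For still less attractive ones, it reports completion at once and also sets an \emph{interim deadline}, at which it reveals whether the first stage, the milestone, has been reached. The remaining projects cannot be funded.

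The difficult part is the interim deadline. The original proof first narrows the search to random deadlines by exchange arguments. It then decomposes the payoffs from a random deadline, studies a Lagrangian over distributions of deadlines, and selects a root of the binding constraint among the branches of the Lambert $W$ function. Finally, it verifies obedience with a differential equation for the investor's continuation value.

I replace the optimization by one comparison. Take any policy, and consider the deterministic deadline under which the milestone is reached with the same probability. The deadline retains the earliest milestones, which leave the most time for the second stage, so it succeeds at least as often. By Wald's identity, it also produces at least as many successes per unit of funding. Later deadlines produce more successes in total but fewer per unit of funding. Hence the startup should choose the latest deadline at which the investor breaks even.

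The same comparison identifies the projects that cannot be funded, and obedience follows in every regime from one single-crossing observation. The proof of the main result uses no multipliers, differential equations or special functions, and it does not require solving the investor's stopping problem in either benchmark.

\section{Related literature}

The closest paper is \citet{senkov}, to whom the model, the optimal policies and the theorem are due. Proposition \ref{main} below is his Proposition 1, together with the exact policies of his Propositions 2 and 3. I know of no other proof of it. I assume none of his results, but I keep two of his ideas. One is to bound the agent's payoff by total surplus less the principal's no-information payoff, which is also the logic of the ``leading on'' policy of \citet{ely}. The other is that silence makes the principal increasingly confident that the milestone has been reached. What is new is Lemma \ref{compare} and its use in place of the optimization over deadlines.

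The paper also relates to \emph{general methods for persuading a receiver who chooses when to stop}. \citet{koh} characterize the stopping times that information can induce, and \citet{ksz} develop a duality approach. In both papers the state is drawn once, whereas here it evolves and the sender cannot foresee it. \citet{green} obtain deadlines for a two-stage project in a contracting model in which the principal sets the terms.

The tools are classical: the identity of \citet{wald} and the set comparison behind the lemma of \citet{np}. After they are applied, the problem resembles that of the prosecutor in \citet{kg}, who enlarges a set of favorable cases until the receiver is indifferent.

\section{The model}

\subsection{Setup}

A principal (he) pays a flow cost $c>0$ to an agent (she) until he stops, irreversibly, at a date $\tau\le T$, where $0<T<\infty$. The number of completed stages $x_t\in\{0,1,2\}$ starts at $0$ and rises at Poisson rate $\lambda$ until it reaches $2$. The principal collects $v$ if $x_\tau=2$. He sees only the agent's messages. At the outset she commits to an \emph{information policy}, which draws messages, possibly at random, as a function of the history so far. An indifferent principal invests, and an indifferent agent withholds information.

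I measure time in units of $1/\lambda$ and money in units of $v$. Thus $\lambda=v=1$, the flow cost is the \emph{cost-benefit ratio} $\kappa=c/(v\lambda)$, and $T$ stands for $\lambda T$. The payoffs of the agent and the principal are
\[
W(\tau)=\kappa\Esp[\tau],\qquad V(\tau)=\p(x_\tau=2)-\kappa\Esp[\tau].
\]
I let $x_t$ run on as if funding never ended and write $\tau_n$ for the date at which stage $n$ is completed. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and relations between random variables hold almost surely.

\subsection{Investment schedules}

Let $(\mathcal F_t)$ be the filtration that records the state, the messages and all randomization. An \emph{investment schedule} is any $(\mathcal F_t)$-stopping time with values in $[0,T]$. Every response to every policy is a schedule.

Since messages cannot anticipate the future, $x_t$ keeps its Poisson dynamics relative to $(\mathcal F_t)$. I use two standard consequences \citep[see, e.g.,][]{bremaud}. The first is the strong Markov property. In particular, $\tau_2-\tau_1$ is exponential with mean one and independent of $\mathcal F_{\tau_1}$. The second is optional stopping: for every schedule,
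\begin{equation}\label{rate}
\p(\tau_n\le\tau)=\Esp\int_0^\tau\ind\{x_s=n-1\}\,ds,\qquad n=1,2.
\end{equation}
Adding the two equations gives Wald's identity,
\begin{equation}\label{wald}
\Esp[\tau\wedge\tau_2]=\p(\tau_1\le\tau)+\p(\tau_2\le\tau)=\Esp[x_\tau].
\end{equation}

Let $\hat\tau\coloneqq\tau_2\wedge T$. The schedules with \emph{postponement} until $S$ and with an \emph{interim deadline} at $S$ are, respectively,
\[
\pi_S\coloneqq S\vee\hat\tau,\qquad
\delta_S\coloneqq\begin{cases}S,&\text{if }x_S=0,\\ \hat\tau,&\text{otherwise.}\end{cases}
\]
Note that $\pi_T=T$ and $\pi_0=\delta_T=\hat\tau$.

\section{No-information and full-information benchmarks}

\subsection{No-information benchmark}

Write $p_1(t)=te^{-t}$ and $p_2(t)=1-e^{-t}-te^{-t}$ for the probabilities of states $1$ and $2$ at date $t$. An uninformed principal picks a date $t$ and earns $V(t)=p_2(t)-\kappa t$. Define
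\[
V^{NI}\coloneqq\max_{0\le t\le T}V(t),\qquad
\kappa^{NI}\coloneqq\max_{0<t\le T}\frac{p_2(t)}{t},\qquad
\kappa^{ND}\coloneqq\min\Big\{p_1(T),\frac{p_2(T)}{T}\Big\}.
\]
The second maximum exists because $p_2(t)/t\to0$ as $t\to0$. It is the highest cost-benefit ratio at which an uninformed principal starts investing.

The principal can always ignore the messages. Hence his best response $\tau$ to any policy satisfies $V(\tau)\ge V^{NI}\ge0$, that is,
\begin{equation}\label{surplus}
W(\tau)\le\p(x_\tau=2)-V^{NI}.
\end{equation}

\subsection{Full-information benchmark}

A milestone reached at $t\le T$ is followed by completion before $T$ with probability $h(t)\coloneqq1-e^{-(T-t)}$. Under $\delta_S$, the two stages are therefore completed with probabilities
\[
a(S)\coloneqq\int_0^Se^{-t}\,dt,\qquad b(S)\coloneqq\int_0^Sh(t)e^{-t}\,dt=1-e^{-S}-Se^{-T}.
\]
Both increase strictly on $[0,T]$. By \eqref{wald}, $\Esp[\delta_S]=a(S)+b(S)$, so for $S\in(0,T]$
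\begin{equation}\label{K}
V(\delta_S)=\big(K(S)-\kappa\big)\Esp[\delta_S],\qquad\text{where } K(S)\coloneqq\frac{b(S)}{a(S)+b(S)}.
\end{equation}
The ratio $b(S)/a(S)$ is the mean of $h(\tau_1)$ given $\tau_1\le S$, and $h$ is strictly decreasing. Thus $K$ is continuous and \emph{strictly decreasing}. Its extreme values are
\[
\tilde\kappa\coloneqq K(T)=\frac{e^T-1-T}{2e^T-2-T},\qquad
\kappa^{FI}\coloneqq K(0+)=\frac{1-e^{-T}}{2-e^{-T}}.
\]

The next lemma is the heart of the proof. It says that every schedule is matched or beaten by a single deadline, both in successes and in successes per unit of funding.

\begin{lemma}\label{compare}
For every schedule $\tau$ with $\Esp[\tau]>0$ there is $S\in(0,T]$ such that
\[
\p(x_\tau=2)\le b(S)\qquad\text{and}\qquad\frac{\p(x_\tau=2)}{\Esp[\tau]}\le K(S).
\]
The second inequality is strict unless $\tau=\delta_S$.
\end{lemma}

If $\kappa\ge\kappa^{FI}$, the lemma shows that any investment makes an expected loss. If $\kappa<\kappa^{FI}$, an early deadline is profitable by \eqref{K}. So $\kappa^{FI}$ is the cutoff for investment under full information.

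\section{Agent's choice of information policy}

\subsection{The structure of optimal information disclosure}

To \emph{recommend} a schedule $\tau$ is to stay silent until $\tau$, announce $x_\tau$ at that date, and send nothing afterwards. A schedule is \emph{optimal} if an optimal policy induces it.

\begin{proposition}\label{main}
The cutoffs satisfy $\kappa^{ND}\le\kappa^{NI}<\tilde\kappa<\kappa^{FI}$. If $e^T>1+T+T^2$, then $\kappa^{ND}=Te^{-T}<\kappa^{NI}$.\footnote{This condition is Assumption 1 of \citet{senkov}. It plays no other role here.}
\begin{enumerate}
\item If $\kappa\le\kappa^{ND}$, the agent discloses nothing and is funded until $T$.
\item If $\kappa^{ND}<\kappa\le\tilde\kappa$, it is optimal to disclose only completion, with postponement. The agent recommends $\pi_{S^*}$, where $S^*\in[0,T)$ is the unique solution of $V(\pi_{S^*})=V^{NI}$, and $S^*>0$ unless $\kappa=\tilde\kappa$. Every optimal schedule has $\tau\ge\tau_2\wedge T$ and $V(\tau)=V^{NI}$.
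\item If $\tilde\kappa<\kappa<\kappa^{FI}$, it is optimal to disclose completion immediately and to set a deterministic interim deadline. The agent recommends $\delta_{S^A}$, where $S^A\in(0,T)$ is the unique solution of $K(S^A)=\kappa$, so that $V(\delta_{S^A})=0$. This is the only optimal schedule.
\item If $\kappa\ge\kappa^{FI}$, no policy induces investment, and the agent discloses nothing.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{proofs}. The next two subsections explain the middle cases.

\subsection{Postponed disclosure of project completion}

Every $\pi_S$ succeeds with the highest possible probability, $p_2(T)$. Raising $S$ until the principal is left with $V^{NI}$ therefore attains the highest payoff that \eqref{surplus} allows. It remains to see that he follows the recommendation.

Suppose that stopping is strictly best for him once the announcement comes. Before it comes he learns nothing except that it has not come. His only alternative is then to quit at some date $t$ if he has heard nothing, which yields $V(\tau\wedge t)$, or to randomize over such dates. So he obeys if
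\begin{equation}\label{obey}
V(\tau\wedge t)\le V(\tau)\qquad\text{for all }t\in[0,T].
\end{equation}
This covers interim incentives too: after silence up to a date $s\le t$, his gain from the deviation is $[V(\tau\wedge t)-V(\tau)]/\p(\tau>s)$.

\begin{lemma}\label{cross}
For all $S,t\in[0,T]$:
\begin{itemize}
\item[(a)] $V(\delta_S\wedge t)\le\max\{0,V(\delta_S)\}$;
\item[(b)] $V(\pi_S\wedge t)\le\max\{V^{NI},V(\pi_S)\}$;
\item[(c)] $V(t)\le\max\{0,V(T)\}$, provided that $\kappa\le p_1(T)$.
\end{itemize}
\end{lemma}

The reason is that, over the relevant dates, the principal's expected flow losses come before his flow gains. The worst time to leave is in between.

The postponement shrinks as $\kappa$ rises, because
\[
\Esp[\pi_{S^*}]=\frac{p_2(T)-V^{NI}}{\kappa}=\min_{0\le t\le T}\Big\{t+\frac{p_2(T)-p_2(t)}{\kappa}\Big\}.
\]

\subsection{Immediate disclosure of completion and an interim deadline}

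When $\kappa>\tilde\kappa$, even $\hat\tau$ makes a loss, and some chance of success must be given up. By Lemma \ref{compare}, any schedule that the principal accepts succeeds no more often than some deadline that he also accepts. The latest such deadline is $S^A$. It has the largest surplus, and it leaves all of that surplus to the agent.

Since $K(S)$ falls with $S$ and rises with $T$, the deadline $S^A$ falls with $\kappa$ and rises with $T$. Written out, $K(S^A)=\kappa$ reads
\[
\frac{S^A}{1-e^{-S^A}}=e^T\,\frac{1-2\kappa}{1-\kappa},
\]
whose positive root is the deadline that \citet{senkov} expresses through the Lambert $W$ function.

\section{General preferences}

\citet[Proposition 4]{senkov} also lets the principal keep only a share $\alpha\in(0,1]$ of the profit, with the rest going to the agent. She values a unit of funding at $\beta\ge0$, and both discount at rate $r\ge0$. The payoffs become
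\[
V=\alpha y-\kappa D,\qquad W=(1-\alpha)y+\beta\kappa D,
\]
where $y\coloneqq\Esp[e^{-r\tau}\ind\{x_\tau=2\}]$ and $D\coloneqq\Esp\int_0^\tau e^{-rs}ds$. I exclude $(\alpha,\beta)=(1,0)$, where the agent's payoff is identically zero. Early milestones are still the most valuable ones, so Lemma \ref{compare} carries over. It gives his extension and shows that the deadline remains deterministic and unique.

\begin{proposition}\label{general}
Let $\tilde\kappa_{\alpha,r}$ be the value of $\kappa$ at which $V(\hat\tau)=0$. There is $\kappa^{FI}_{\alpha,r}>\tilde\kappa_{\alpha,r}$ such that:
\begin{itemize}
\item[(a)] if $\kappa\le\tilde\kappa_{\alpha,r}$, some $\pi_S$ is optimal, and every optimal schedule has $\tau\ge\tau_2\wedge T$;
\item[(b)] if $\tilde\kappa_{\alpha,r}<\kappa<\kappa^{FI}_{\alpha,r}$, the only optimal schedule is the $\delta_S$ with $S\in(0,T)$ and $V(\delta_S)=0$;
\item[(c)] if $\kappa\ge\kappa^{FI}_{\alpha,r}$, no policy induces investment.
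\end{itemize}
\end{proposition}

\section{Conclusion}

An interim deadline selects which milestones get funded, and it selects the earliest ones. Wald's identity shows that the cost of waiting for a milestone depends only on how likely it is to be reached, so nothing is saved by selecting differently. This is why neither randomization nor any other dependence on history helps the agent, and why her choice comes down to the single equation $K(S)=\kappa$.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Proofs}\label{proofs}

\begin{proof}[Proof of Lemma \ref{compare}]
Let $y=\p(x_\tau=2)$ and $A=\{\tau_1\le\tau\}\in\mathcal F_{\tau_1}$. By \eqref{rate}, $\p(A)=\Esp[\tau\wedge\tau_1]>0$, and clearly $\p(A)\le a(T)$. Choose $S\in(0,T]$ so that $B=\{\tau_1\le S\}$ has the same probability as $A$. Since $h$ is decreasing,
\begin{equation}\label{np}
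(\ind_B-\ind_A)\big(h(\tau_1)-h(S)\big)\ge0.
\end{equation}
On taking expectations the term in $h(S)$ vanishes, so
\begin{equation}\label{chain}
y\le\p(A\cap\{\tau_2\le T\})=\Esp[h(\tau_1)\ind_A]\le\Esp[h(\tau_1)\ind_B]=b(S).
\end{equation}
By \eqref{wald}, $\Esp[\tau]\ge\Esp[\tau\wedge\tau_2]=a(S)+y$. Hence
\[
\frac{y}{\Esp[\tau]}\le\frac{y}{a(S)+y}\le\frac{b(S)}{a(S)+b(S)}=K(S).
\]

If equality holds here, then $\tau\le\tau_2$ and \eqref{chain} is tight. As $h(\tau_1)\ne h(S)$ almost surely, this gives $A=B$ and $\{x_\tau=2\}=B\cap\{\tau_2\le T\}$, that is, $x_\tau=x_{\delta_S}$. The schedules $\tau\wedge\delta_S$ and $\tau\vee\delta_S$ then stop in the same state and no later than $\tau_2$. By \eqref{wald} they have the same mean, so $\tau=\delta_S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cross}]
By \eqref{rate}, every schedule satisfies
\[
V(\tau\wedge t)=\int_0^t\p(\tau>s)\big(q(s)-\kappa\big)\,ds,\qquad q(s)\coloneqq\p(x_s=1\mid\tau>s).
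\]
On an interval where $q-\kappa$ can change sign only from negative to positive, this function of $t$ is largest at an endpoint.

(a) For $\delta_S$ with $S>0$, we have $q(s)=s/(1+s)$ before $S$ and $q(s)=1$ afterwards, so $q$ is nondecreasing on $[0,T)$. The case $\delta_0=0$ is trivial.

(b) For $t\le S$, we have $V(\pi_S\wedge t)=V(t)\le V^{NI}$. On $[S,T)$, $q(s)=s/(1+s)$ is increasing.

(c) For $\tau=T$, we have $q=p_1$. This function is single-peaked and $p_1(T)\ge\kappa$, so $\{s\le T:p_1(s)\ge\kappa\}$ is an interval ending at $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
\emph{The cutoffs.} By definition, $\kappa^{ND}\le p_2(T)/T\le\kappa^{NI}$, and $e^T>1+T+T^2$ says exactly that $p_1(T)<p_2(T)/T$. Since $K$ is strictly decreasing, $\tilde\kappa<\kappa^{FI}$. For $t\in(0,T]$, stopping at $\hat\tau\wedge t$ succeeds as often as stopping at $t$ and costs strictly less. So Lemma \ref{cross}(a) with $S=T$ gives
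\begin{equation}\label{gain}
V(t)<V(\hat\tau\wedge t)\le\max\{0,V(\hat\tau)\}.
\end{equation}
At $\kappa=\tilde\kappa$ the right side is zero by \eqref{K}. Thus $p_2(t)/t<\tilde\kappa$ for all $t\in(0,T]$, and $\kappa^{NI}<\tilde\kappa$.

\emph{1. The case of $\kappa\le\kappa^{ND}$.} Here $V(T)\ge0$, so $V(t)\le V(T)$ for all $t$ by Lemma \ref{cross}(c). Silence secures funding until $T$, which is the agent's best possible outcome.

\emph{2. The case of $\kappa^{ND}<\kappa\le\tilde\kappa$.} Either $V(T)<0$ or $V'(T)=p_1(T)-\kappa<0$, so $V(\pi_T)<V^{NI}$. By \eqref{K} and \eqref{gain}, $V(\pi_0)\ge V^{NI}$, with equality only if $\kappa=\tilde\kappa$. The function $V(\pi_S)=p_2(T)-\kappa\Esp[S\vee\hat\tau]$ is continuous and strictly decreasing in $S$, which gives $S^*$ as stated.

The principal obeys $\pi_{S^*}$. Indeed, an announcement before $T$ reveals completion, after which funding is a pure loss, and \eqref{obey} holds by Lemma \ref{cross}(b). The agent earns $p_2(T)-V^{NI}$, and by \eqref{surplus} no policy earns more. Any other optimal schedule must also have $V(\tau)=V^{NI}$ and $\p(x_\tau=2)=p_2(T)$. The latter requires $\tau\ge\hat\tau$, since by the strong Markov property an earlier stop forgoes a positive chance of completion.

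\emph{3. The case of $\tilde\kappa<\kappa<\kappa^{FI}$.} As $K$ is continuous and strictly decreasing, $S^A$ exists and is unique. Take any schedule with $V(\tau)\ge0$ and $\Esp[\tau]>0$, and let $S$ be given by Lemma \ref{compare}. Then
\[
K(S^A)=\kappa\le\frac{\p(x_\tau=2)}{\Esp[\tau]}\le K(S),
\]
so $S\le S^A$, and $S=S^A$ only if $\tau=\delta_{S^A}$. Since $V(\tau)\ge0=V(\delta_{S^A})$,
\begin{equation}\label{opt}
W(\tau)\le\p(x_\tau=2)\le b(S)\le b(S^A)=W(\delta_{S^A}),
\end{equation}
and the last inequality is strict unless $\tau=\delta_{S^A}$.

It remains to check that the principal obeys $\delta_{S^A}$. He stops on news of completion. He also strictly prefers to stop on news of a missed deadline, since otherwise continuing would give a longer schedule with $V\ge0$, contrary to \eqref{opt}. Finally, \eqref{obey} holds by Lemma \ref{cross}(a).

\emph{4. The case of $\kappa\ge\kappa^{FI}$.} By Lemma \ref{compare}, any schedule with $\Esp[\tau]>0$ has $V(\tau)\le(K(S)-\kappa)\Esp[\tau]<0$. The principal stops at once under every policy, and the indifferent agent discloses nothing.
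\end{proof}

\subsection{The case of general preferences}

\begin{proof}[Proof of Proposition \ref{general}]
Let $d_n=\Esp\int_0^\tau e^{-rs}\ind\{x_s=n\}\,ds$. The discounted form of \eqref{rate} is $d_{n-1}=\Esp[e^{-r\tau_n}\ind\{\tau_n\le\tau\}]$. Hence $D=d_0+d_1+d_2$ and $y=d_1-rd_2$. Redefine
\[
h(t)=\int_0^{T-t}e^{-(1+r)s}ds,\quad a(S)=\int_0^Se^{-(1+r)t}dt,\quad b(S)=\int_0^Sh(t)e^{-(1+r)t}dt.
\]
Then $\delta_S$ has $(d_0,d_1,d_2)=(a(S),b(S),0)$, and $K=b/(a+b)$ is again strictly decreasing. We have $\tilde\kappa_{\alpha,r}=\alpha K(T)$, and we set $\kappa^{FI}_{\alpha,r}=\alpha K(0+)$.

Given $\tau$ with $D>0$, choose $S$ with $a(S)=d_0$. Multiplying \eqref{np} by $e^{-r\tau_1}$ before taking expectations gives
\[
y\le d_1\le b(S),\qquad y/D\le d_1/(d_0+d_1)\le K(S).
\]
As before, $y/D=K(S)$ forces $\tau\le\tau_2$ and $x_\tau=x_{\delta_S}$. Then $\tau\wedge\delta_S$ and $\tau\vee\delta_S$ have the same $D$, so $\tau=\delta_S$. At dates when silence rules out state $2$, the derivative of $V(\tau\wedge t)$ is $e^{-rt}\p(\tau>t)(\alpha q(t)-\kappa)$. So Lemma \ref{cross}(a), Lemma \ref{cross}(b) and \eqref{gain} hold with the same proofs.

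\emph{Parts (b) and (c).} If $V(\tau)\ge0$ and $D>0$, then $\kappa\le\alpha y/D\le\alpha K(S)$, which proves (c). In (b), define $S^A$ by $\alpha K(S^A)=\kappa$. Unless $\tau=\delta_{S^A}$, we get $S<S^A$, hence $y<b(S^A)$ and $D\le\alpha y/\kappa<\alpha b(S^A)/\kappa$. Thus $\delta_{S^A}$ uniquely maximizes both $y$ and $D$ subject to $V\ge0$, and so it uniquely maximizes $W$. Obedience follows as in case 3 above.

\emph{Part (a).} Put
\[
\mu=\max\Big\{0,\frac{\beta\kappa-(1-\alpha)r}{\kappa+\alpha r}\Big\}\in[0,\beta],\qquad\theta=1-\alpha+\alpha\mu>0.
\]
Then
\[
W+\mu V=\theta d_1+(\beta-\mu)\kappa(d_0+d_1)+\big[(\beta-\mu)\kappa-\theta r\big]d_2,
\]
where the bracket is zero if $\mu>0$ and nonpositive if $\mu=0$. Both $d_0$ and $d_1$ are maximal when $\tau\ge\hat\tau$, and $d_1$ is maximal only then.

By \eqref{gain}, $V(\pi_T)\le V^{NI}\le V(\pi_0)$. If $\mu=0$, let $\tau^*=\pi_0$. If $\mu>0$, use continuity to choose $\tau^*=\pi_S$ with $V(\pi_S)=V^{NI}$. In both cases $\tau^*$ maximizes $W+\mu V$, and it is obeyed by Lemma \ref{cross}(b). Every best response $\tau$ to a policy satisfies
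\[
W(\tau)\le W(\tau)+\mu\big(V(\tau)-V^{NI}\big)\le W(\tau^*),
\]
and equality requires $d_1$ to be maximal, that is, $\tau\ge\hat\tau$.
\end{proof}

\end{document}
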